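\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\intercal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Uniacute Spherical Codes Without a Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

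\begin{document}

\begin{abstract}
How many unit vectors in $\RR^d$ can there be if the only acute angle between them is a fixed angle $\arccos\alpha$? Bukh proved that the answer is linear in $d$ when all other angles are bounded away from $90^\circ$. We remove this assumption and allow every right or obtuse angle.

We prove that for large $d$ there are at most $4\alpha d(d-1)$ vectors. This bound is attained for infinitely many $d$ exactly when $\alpha\in\{1/2,1/3,1/5\}$, and we classify the extremal codes. In particular, for every fixed angle and all large $d$, no such code is larger than the root system $D_d$.

The growth is quadratic if and only if $1/\alpha$ is an integer. For all other $\alpha$ it lies between $d^{3/2}$ and $d^{5/3}$, and we show that $d^{3/2}$ is the correct order when $\alpha>1/3$. The proofs rest on a structure theorem which covers the code by overlapping near-simplices.
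\end{abstract}

\maketitle

\section{Introduction}

For $L\subseteq[-1,1)$, a \emph{spherical $L$-code} is a set of unit vectors in which any two distinct members have inner product in $L$. Write $N_L(d)$ for the maximum size of such a code in $\RR^d$. The study of this function goes back to Delsarte, Goethals, and Seidel~\cite{DGS77}.

If no acute angle is allowed, so that $L=[-1,0]$, then $N_L(d)=2d$ by a theorem of Rankin~\cite{Ran55}. The next case is that of \emph{uniacute} codes, where one acute angle is allowed. It includes equiangular lines with a fixed angle, for which the problem was solved by Jiang, Tidor, Yao, Zhang, and Zhao~\cite{JTYZZ21}.

The existing theory of uniacute codes assumes a gap below zero: it concerns $L\subseteq[-1,-\beta]\cup\{\alpha\}$ with fixed $\alpha,\beta>0$. Under this assumption Bukh~\cite{Buk16} showed that $N_L(d)$ is at most linear in $d$. Balla, Dr\"axler, Keevash, and Sudakov~\cite{BDKS18} obtained the bound $(2p+o(1))d$, where $p=\lfloor\alpha/\beta\rfloor+1$. Lepsveridze, Saatashvili, and Zhao~\cite{LSZ23} then found all $(\alpha,\beta)$ for which $2p$ is the true constant. As $\beta\to0$ these bounds become infinite, and they leave open the direct extension of Rankin's problem.

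\begin{problem}[One acute angle]\label{prob}
Fix $\alpha\in(0,1)$ and let $L=[-1,0]\cup\{\alpha\}$. How large is $N_L(d)$ in high dimensions?
\end{problem}

The question of what happens without a gap was raised by Bukh~\cite{Buk16}, for $[-1,0)\cup\{\alpha\}$. The bound $N_L(d)=O_\alpha(d^2)$ follows from his theorem by projecting the neighbors of a point, as in~\cite{BDKS18}, and we do not claim it as new. Larman, Rogers, and Seidel~\cite{LRS77} constructed $\{0,\alpha\}$-codes of quadratic size whenever $1/\alpha$ is an integer. For all other $\alpha$, a $\{0,\alpha\}$-code has at most $2d+1$ points~\cite{Neu81}. The proof of this last fact uses integrality of the Gram matrix, which is lost once a continuum of obtuse angles is allowed.

Our first result shows that the arithmetic dichotomy survives, but with a fractional exponent in place of linear growth. Part (a) is the known case just described.

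\begin{theorem}[Order of growth]\label{thm:order}
Fix $\alpha\in(0,1)$ and let $L=[-1,0]\cup\{\alpha\}$.
\begin{enumerate}[(a)]
\item If $1/\alpha\in\ZZ$, then $N_L(d)=\Theta_\alpha(d^2)$.
\item If $1/\alpha\notin\ZZ$, then $N_L(d)=\Omega_\alpha(d^{3/2})$ and $N_L(d)=O_\alpha(d^{5/3})$.
\item If $1/\alpha\notin\ZZ$ and $\alpha>1/3$, then $N_L(d)=\Theta_\alpha(d^{3/2})$.
\end{enumerate}
\end{theorem}

Thus the order of growth is determined for every angle up to $\arccos(1/3)\approx70.5^\circ$. Our second result is an exact bound, together with the list of angles for which it is tight.

\begin{theorem}[Sharp uniform bound]\label{thm:uniform}
Fix $\alpha\in(0,1)$ and let $L=[-1,0]\cup\{\alpha\}$. For all $d\ge d_0(\alpha)$,
\[
N_L(d)\le4\alpha d(d-1).
\]
If $\alpha\in\{1/2,1/3,1/5\}$, then equality holds for infinitely many $d$, and $N_L(d)=4\alpha d^2-O(d)$. For every other $\alpha$ we have $\limsup_{d\to\infty}N_L(d)/d^2<4\alpha$.
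\end{theorem}

Together, the two theorems give $N_L(d)\le2d(d-1)$ for every fixed angle and all large $d$, with equality only at $60^\circ$. Some restriction on $d$ is necessary, as the $240$ roots of $E_8$ show.

\subsection{Methods}

From now on $\alpha$ is fixed, $k=\lfloor1/\alpha\rfloor$, and a \emph{code} is a spherical $([-1,0]\cup\{\alpha\})$-code in $\RR^d$. We assume that $d$ is large, and implicit constants depend only on $\alpha$. Two points of a code are \emph{adjacent}, or \emph{neighbors}, if their inner product is positive. In particular, each point is its own neighbor, and we count it in its degree.

With a gap, a code splits into a bounded number of disjoint parts, each close to a regular simplex~\cite{BDKS18,LSZ23}. Without one, the number of parts is unbounded and the parts overlap. We prove the following substitute in Section~\ref{sec:structure}. It resembles the quasi-clique structure found by Kim, Koolen, and Yang~\cite{KKY16} in graphs with bounded least eigenvalue.

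\begin{theorem}[Global structure theorem]\label{thm:structure}
Let $h=2/\alpha^2$. For every sufficiently large integer $s_0$ there is $\Delta=\Delta(\alpha,s_0)$ such that every code has a family of subsets of size at least $s_0$, called \emph{clusters}, with the following properties.
\begin{enumerate}[(a)]
\item A point of a cluster $V$ has at most $h$ non-neighbors in $V$, and a point outside $V$ has at most $h$ neighbors in $V$.
\item Two distinct clusters share at most $2h$ points.
\item Each point lies in at most $k$ clusters.
\item Every clique of size $s_0$ lies in a cluster, and each point has at most $\Delta$ neighbors with which it shares no cluster.
\end{enumerate}
\end{theorem}

The centroids of the clusters through a point $v$ are nearly orthogonal, and each accounts for about $\alpha$ of the squared length of $v$. Subtracting them from $v$ leaves a \emph{residual} $w_v$, which can be small only if $1/\alpha$ is an integer. This is the source of the dichotomy. When the residuals are not small, we test the Gram matrix against the nonnegative matrix with entries $(\ang{w_u,w_v}+t)^2$. This is the classical cubic linear programming bound in the style of~\cite{DGS77}, with two of its three factors evaluated on the residuals. The exponent $3/2$ requires a finer argument, which bounds the third absolute moment of the inner products $\ang{w_u,w_v}$.

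For Theorem~\ref{thm:uniform}, we show that the clusters of a near-extremal code determine a coordinate system. The analysis inside one cluster (Section~\ref{sec:rank}) adapts the rank bound and the common midpoint argument of~\cite{LSZ23}. It uses the multiplicity theorem of~\cite{JTYZZ21}, in the weighted form recorded in~\cite{LSZ23}.

\begin{theorem}[Sublinear eigenvalue multiplicity]\label{thm:mult}
Let $G$ be a connected $n$-vertex graph of maximum degree at most $\Delta$, with edge weights in $[1,1+\nu]$. The second largest eigenvalue of its weighted adjacency matrix has multiplicity $O_{\Delta,\nu}(n/\log\log n)$.
\end{theorem}

\subsection{Detailed results}

A \emph{Steiner system} $S(2,k,d)$ is a family of $k$-subsets of $[d]$, called blocks, such that every pair lies in exactly one block.

\begin{definition}[Steiner code]
Let $k\in\{2,3,5\}$ and take a Steiner system $S(2,k,d)$. For each block, consider the vectors with entries $\pm k^{-1/2}$ on the block and zero elsewhere. If $k\in\{2,3\}$, keep all of them. If $k=5$, keep the sixteen whose signs have a prescribed product, which may depend on the block. The resulting set is a \emph{Steiner code}.
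\end{definition}

For $k=2$ this is the normalized root system $D_d$.

\begin{theorem}[Extremal codes]\label{thm:detail}
For $d\ge d_0(\alpha)$, a code in $\RR^d$ has $4\alpha d(d-1)$ points if and only if $\alpha=1/k$ with $k\in\{2,3,5\}$ and the code is congruent to a Steiner code. Such a code exists exactly in the following cases:
\begin{enumerate}[(a)]
\item $\alpha=1/2$;
\item $\alpha=1/3$ and $d\equiv1,3\pmod 6$;
\item $\alpha=1/5$ and $d\equiv1,5\pmod{20}$.
\end{enumerate}
\end{theorem}

We can also follow the size of the largest code as the gap closes. The order $d/\beta$, known for fixed $\beta$, persists down to $\beta=d^{-1/2}$. For the angles in Theorem~\ref{thm:order}(c), it persists no further.

\begin{corollary}[Vanishing gap]\label{cor:gap}
Fix $\alpha\in(0,1)$. Uniformly for $d^{-1/2}\le\beta\le1$,
\[
N_{[-1,-\beta]\cup\{\alpha\}}(d)=\Theta_\alpha\left(\frac{d}{\beta+d^{-1/2}}\right).
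\]
If $\alpha>1/3$ and $\alpha\ne1/2$, then this holds uniformly for $0\le\beta\le1$, and $N_{[-1,0)\cup\{\alpha\}}(d)=\Theta_\alpha(d^{3/2})$.
\end{corollary}

The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\subsection{Further directions}

We have not determined the exponent when $\alpha<1/3$ and $1/\alpha\notin\ZZ$. The proof of Theorem~\ref{thm:order}(c) handles two clusters through a point, of arbitrary sizes, but not three.

\begin{question}
Is $N_{[-1,0]\cup\{\alpha\}}(d)=O_\alpha(d^{3/2})$ whenever $1/\alpha\notin\ZZ$?
\end{question}

The coefficient of $d^2$ also remains unknown for $\alpha=1/k$ with $k=4$ or $k\ge6$. For every integer $k\geq 2$, one may further ask how much is lost by forbidding right angles.

\section{Lower Bound Constructions}\label{sec:lower}

The quadratic constructions come from set systems, as in~\cite{LRS77}.

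\begin{proposition}\label{prop:lower2}
If $\alpha=1/k$, then there are codes of size $\Omega(d^2)$. If moreover $k\in\{2,3,5\}$, then every Steiner code is a code of size $4\alpha d(d-1)$.
\end{proposition}

\begin{proof}
Take a prime $q$ with $d/(2k)\le q\le d/k$. The $q^2$ sets $\{(i,a+bi):i\in[k]\}\subseteq[k]\times\FF_q$, for $a,b\in\FF_q$, meet pairwise in at most one element. Their normalized indicator vectors form a $\{0,\alpha\}$-code.

In a Steiner code, vectors on different blocks have inner product $0$ or $\pm1/k$. Vectors on the same block that differ in $j\ge1$ signs have inner product $(k-2j)/k$. This equals $1/k$ or is nonpositive, because $j$ is even when $k=5$. In all three cases each of the $d(d-1)/(k(k-1))$ blocks carries $4(k-1)$ vectors.
\end{proof}

The next construction places a rotated orthonormal system at each vertex of a simplex, as in~\cite{LSZ23}. We let the number of vertices grow, and use the mutually unbiased bases of~\cite{WF89} in place of random rotations.

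\begin{proposition}\label{prop:lower32}
Uniformly for $0\le\beta\le1$, we have $N_{[-1,-\beta]\cup\{\alpha\}}(d)=\Omega\bigl(d/(\beta+d^{-1/2})\bigr)$.
\end{proposition}

\begin{proof}
Take an odd prime $q$ with $d/6\le q\le d/3$. For $a,b\in\FF_q$, let
\[
f_{a,b}=q^{-1/2}\bigl(e^{2\pi i(ax^2+bx)/q}\bigr)_{x\in\FF_q}\in\CC^q\cong\RR^{2q}.
\]
For fixed $a$ these vectors are orthonormal. For $a\ne a'$, the evaluation of quadratic Gauss sums gives $|\ang{f_{a,b},f_{a',b'}}|\le q^{-1/2}$.

Put $m=1+\lfloor\alpha/(\beta+q^{-1/2})\rfloor\le q$, and take unit vectors $z_1,\dots,z_m\in\RR^m$ with pairwise inner products $-1/(m-1)$. Consider the $mq$ unit vectors
\[
\bigl(\sqrt\alpha\,z_a,\ \sqrt{1-\alpha}\,f_{a,b}\bigr)\in\RR^{m+2q},\qquad a\in[m],\ b\in\FF_q.
\]
Two of them with the same $a$ have inner product $\alpha$. Any other two have inner product at most $-\alpha/(m-1)+q^{-1/2}\le-\beta$.
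\end{proof}

\section{Global Structure Theorem}\label{sec:structure}

Let $C$ be a code, and write $c_S$ for the centroid of a nonempty set $S\subseteq C$. For every $x\in C$,
\begin{equation}\label{eq:centroid}
\ang{x,c_S}\le\alpha+1/|S|,\qquad\text{and hence}\qquad\|c_S\|^2\le\alpha+1/|S|.
\end{equation}

\subsection{Forbidden local structures}

The two lemmas below say that a point cannot split a near-clique into two large pieces. Similar statements appear in~\cite{BDKS18,LSZ23}; here we check that they need no gap.

\begin{lemma}\label{lem:split}
If $K\subseteq C$ is a clique and $x\in C$, then $x$ has at most $h$ neighbors in $K$ or at most $h$ non-neighbors in $K$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be the sets of neighbors and non-neighbors, and suppose that both are nonempty. The Gram matrix of $K$ is $(1-\alpha)I+\alpha J$, where $J$ is the all-ones matrix. Therefore
\[
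\alpha^2\le\ang{x,c_S-c_T}^2\le\|c_S-c_T\|^2\le\frac1{|S|}+\frac1{|T|}.\qedhere
\]
\end{proof}

For a clique $K$ of size $s_0$, let $V(K)\supseteq K$ be the set of points of $C$ with at most $h$ non-neighbors in $K$.

\begin{lemma}\label{lem:cluster}
If $s_0$ is large enough, then $V(K)$ has property \textup{(a)} of Theorem~\ref{thm:structure}.
\end{lemma}

\begin{proof}
For $x\in V(K)$ we have $\ang{x,c_K}\ge\alpha-2h/s_0$. For $x\notin V(K)$, Lemma~\ref{lem:split} gives $\ang{x,c_K}\le h/s_0$. By the first inequality and \eqref{eq:centroid}, every nonempty $S\subseteq V(K)$ satisfies
\[
\|c_S-c_K\|^2\le\frac1{|S|}+\frac{4h+1}{s_0}.
\]
Let $S$ be the set of non-neighbors of $x$ in $V(K)$ if $x\in V(K)$, and the set of its neighbors in $V(K)$ otherwise. If $S$ is nonempty, then in both cases $|\ang{x,c_S-c_K}|\ge\alpha-2h/s_0$. For large $s_0$ it follows that $1/|S|\ge\alpha^2/2$.
\end{proof}

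\subsection{Deducing global structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The clusters are the distinct sets $V(K)$. Lemma~\ref{lem:cluster} gives (a).

If $|V\cap V'|>2h$, then every point of $V$ has more than $h$ neighbors in $V'$, and so belongs to $V'$. By symmetry $V=V'$, which proves (b).

By (a) and (b), distinct clusters $V,V'$ have at most $h|V|+2h|V'|$ adjacent pairs in $V\times V'$. Thus
\begin{equation}\label{eq:centers}
\ang{c_V,c_{V'}}\le\frac{3h}{\min\{|V|,|V'|\}}.
\end{equation}
Suppose that $x$ lies in $k+1$ clusters, and let $z$ be the sum of their centroids. Then
\[
(k+1)^2(\alpha-2h/s_0)^2\le\ang{x,z}^2\le\|z\|^2\le(k+1)\alpha+(k+1)^2\cdot3h/s_0.
\]
Since $(k+1)\alpha>1$, this fails for large $s_0$. This proves (c).

The first claim in (d) holds by construction. Let $X$ be the set of neighbors of $x$ sharing no cluster with $x$. It contains no clique $K$ of size $s_0$, since $x$ would lie in $V(K)$. If $S\subseteq X$ consists of pairwise non-adjacent points, then $\alpha^2\le\ang{x,c_S}^2\le\|c_S\|^2\le1/|S|$. Ramsey's theorem now bounds $|X|$.
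\end{proof}

For the rest of the paper we fix an admissible $s_0>h+1$ with $\alpha+1/s_0<\min\{1,2\alpha\}$.

\section{Rank Bound Within Each Cluster}\label{sec:rank}

We begin with some linear algebra. For a real matrix $G$, write $G=G_+-G_-$ for its entrywise positive and negative parts, and put $\|G\|_q=(\sum_{u,v}|G_{uv}|^q)^{1/q}$. We write $G\circ G'$ for the entrywise product and $\ang{G,G'}$ for the sum of its entries. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:interp}
\|G\|_2^2\le\bigl(\|G\|_1\|G\|_3^3\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:psd}
Let $G$ be positive semidefinite.
\begin{enumerate}[(a)]
\item $\|G\|_q^q\le2\|G_+\|_q^q$ for $q\in\{1,3\}$.
\item The largest eigenvalue of $G$ is at most twice the largest row sum of $G_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $G$ and $G\circ G\circ G$ are positive semidefinite, so their entries have nonnegative sum. This gives (a). For (b), write $x=x_+-x_-$. Then
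\[
x^\T Gx\le2x_+^\T Gx_++2x_-^\T Gx_-\le2x_+^\T G_+x_++2x_-^\T G_+x_-,
\]
and no eigenvalue of $G_+$ exceeds its largest row sum.
\end{proof}

A family of vectors $x_1,\dots,x_m$ is \emph{$b$-Bessel} if $\sum_ix_ix_i^\T\preceq bI$, or equivalently if its Gram matrix has no eigenvalue above $b$. In that case, for every orthogonal projection $\pi$,
\begin{equation}\label{eq:bessel}
\sum_{i,j}\ang{x_i,x_j}^2\le b^2m,\qquad\sum_i\|\pi x_i\|^2\le b\rk\pi,\qquad\Bigl\|\frac1m\sum_ix_i\Bigr\|^2\le\frac bm.
\end{equation}
The property is preserved by passing to a subfamily and by subtracting the mean. The termwise difference of two $b$-Bessel families is $4b$-Bessel.

\begin{lemma}\label{lem:bessel}
For every cluster $V$, the family $(v-c_V)_{v\in V}$ is $O(1)$-Bessel. Every cluster has $O(d)$ points, and every point has degree $O(d)$.
\end{lemma}

\begin{proof}
Let $M_V$ be the Gram matrix of $V$. By Theorem~\ref{thm:structure}(a),
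\begin{equation}\label{eq:MV}
M_V-\alpha J=(1-\alpha)I-A_V,
\end{equation}
where $A_V$ is the adjacency matrix of the graph of non-adjacent pairs in $V$, with weights in $[\alpha,2]$ and maximum degree at most $h$. The Gram matrix of the centered family is $P(M_V-\alpha J)P$ with $P=I-J/|V|$, so its eigenvalues are at most $1+2h$. Since $\|v-c_V\|\ge1-\sqrt{\alpha+1/s_0}>0$, taking $\pi=I$ in \eqref{eq:bessel} gives $|V|=O(d)$. The degree bound follows from parts (c) and (d) of Theorem~\ref{thm:structure}.
\end{proof}

Call a set of vectors \emph{non-acute} if they have a common length in $(0,1]$ and their pairwise inner products are nonpositive. Such a set is $2$-Bessel by Lemma~\ref{lem:psd}(b). We use Rankin's bound in the following form.

\begin{lemma}\label{lem:rankin}
Suppose that a non-acute set of $m$ vectors in $\RR^r$ contains exactly $t$ opposite pairs $\pm x$. Then each of these pairs is orthogonal to all other vectors of the set, and $m\le(3r+t)/2\le2r$.
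\end{lemma}

\begin{proof}
A vector with nonpositive inner product with both $x$ and $-x$ is orthogonal to them. In particular $t\le r$. The components of the non-orthogonality graph span mutually orthogonal subspaces. By the Perron--Frobenius theorem, a component with $j$ vectors has rank at least $j-1$. Its rank is therefore at least $2j/3$ unless it is an opposite pair. Hence $r\ge t+2(m-2t)/3$.
\end{proof}

Call a cluster \emph{full} if it has at least $1.6d$ points. For a full cluster, the centroid can be replaced by a vector satisfying exact identities.

\begin{proposition}[Rank bound]\label{prop:apex}
Every full cluster $V$ has an \emph{apex} $a_V\in\RR^d$, with $\|a_V\|^2=\alpha$, such that:
\begin{enumerate}[(a)]
\item $\ang{a_V,x}=\alpha$ for $x\in V$, and $\ang{a_V,x}\le0$ for $x\in C\setminus V$;
\item $\ang{a_V,a_{V'}}\le0$ for every other full cluster $V'$;
\item $\{x-a_V:x\in V\}$ is a non-acute set in $a_V^\perp$.
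\end{enumerate}
In particular, every cluster has at most $2(d-1)$ points.
\end{proposition}

\begin{proof}
The matrix \eqref{eq:MV} has rank at most $d+1$ and at most one negative eigenvalue. It is block diagonal, with one block for each component of $A_V$. If a block has a negative eigenvalue and is singular, then $1-\alpha$ is the second largest eigenvalue of that component, so the block has nullity $o(d)$ by Theorem~\ref{thm:mult}. All other blocks are positive semidefinite, and have nullity at most one by the Perron--Frobenius theorem.

A block of order one is nonsingular. A singular block of order two corresponds to two points with inner product $2\alpha-1$, each adjacent to the rest of $V$. Call these two points \emph{twins}, and let $t$ be the number of twin pairs. Then
\[
|V|\le d+1+t+\frac{|V|-2t}{3}+o(d).
\]
As $|V|\ge1.6d$, we obtain $t\ge0.1d>2h$.

The midpoint of a twin pair has inner product $\alpha$ with every point of $V$, including the twins themselves. Any two such midpoints therefore have squared length $\alpha$ and inner product $\alpha$, so they coincide. Let $a_V$ be the common midpoint.

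A point $x\notin V$ is non-adjacent to both members of some twin pair, which gives (a). Some twin pair of $V'$ is disjoint from $V$, so (b) follows from (a). Finally, (c) holds because $\ang{x-a_V,y-a_V}=\ang{x,y}-\alpha$ for $x,y\in V$. The size bound follows from Lemma~\ref{lem:rankin}.
\end{proof}

\section{Upper Bounds on Code Size}\label{sec:upper}

\subsection{A power saving}

\begin{lemma}[Residual inequality]\label{lem:lp}
Let $X$ be a code, and let $(w_v)_{v\in X}$ be vectors in an $r$-dimensional subspace of $\RR^d$. Let $e$ be the number of ordered adjacent pairs $(u,v)$ in $X$, and let $\mathcal E$ be the sum of $\ang{w_u,w_v}^2$ over these pairs. Then
\[
\Bigl(\sum_{v\in X}\ang{v,w_v}\Bigr)^2\le2r\sqrt{e\mathcal E}.
\]
\end{lemma}

\begin{proof}
Let $M$ and $W$ be the Gram matrices of $X$ and $(w_v)$. The matrix $S=\sum_vvw_v^\T$ has rank at most $r$, so the left side, which is $(\tr S)^2$, is at most $r\|S\|_2^2=r\ang{M,W}$. Both $\ang{M,W\circ W}$ and $\ang{M,J}$ are nonnegative. Hence for $t>0$,
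\[
2t\ang{M,W}\le\sum_{u,v}M_{uv}(W_{uv}+t)^2\le2\mathcal E+2t^2e,
\]
because non-adjacent pairs contribute nonpositive terms. Now optimize $t$.
\end{proof}

Write $D(X)$ for the maximum degree of a code $X$. Taking $w_v=v$ gives
\begin{equation}\label{eq:dD}
|X|\le2d\,D(X)=O(d^2).
\end{equation}

\begin{proposition}\label{prop:saving}
Let $C$ be a code and $s\ge d^{1/3}$. The number of points of $C$ lying in fewer than $1/\alpha$ clusters of size at least $s$ is $O(d^{3/2}s^{1/2})$.
\end{proposition}

\begin{proof}
Call a cluster \emph{long} if it has at least $s$ points, and let $X$ be the set of points to be counted. For $v\in X$, put $w_v=v-\sum c_V$, summing over the long clusters through $v$. Then $\|w_v\|\le k+1$. If there are $j<1/\alpha$ such clusters, then \eqref{eq:centroid} gives $\ang{v,w_v}\ge1-j\alpha-j/s=\Omega(1)$. We apply Lemma~\ref{lem:lp} to $X$, where $e=O(d|X|)$. It suffices to show that $\mathcal E=O(s|X|)$, since then $|X|^2=O(d|X|\sqrt{ds})$.

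The adjacent pairs sharing no long cluster number at most $(\Delta+ks)|X|$, and each contributes $O(1)$. Now fix a long cluster $V$ and put $m=|V\cap X|=O(d)$. Let $\mathcal V$ be the set of other long clusters meeting $V\cap X$, so $|\mathcal V|\le km$. Each meets $V$ in at most $2h$ points, and therefore
\[
\sum_{v\in V\cap X}w_vw_v^\T\preceq O(1)\Bigl(\sum_{v\in V\cap X}(v-c_V)(v-c_V)^\T+\sum_{V'\in\mathcal V}c_{V'}c_{V'}^\T\Bigr).
\]
The norm $\|\cdot\|_2$ is monotone on positive semidefinite matrices. Lemma~\ref{lem:bessel} and \eqref{eq:bessel} thus give
\[
\sum_{u,v\in V\cap X}\ang{w_u,w_v}^2=O\bigl(m+\|G\|_2^2\bigr),
\]
where $G$ is the Gram matrix of $(c_{V'})_{V'\in\mathcal V}$. By \eqref{eq:centers}, the off-diagonal entries of $G$ are at most $3h/s$. Lemma~\ref{lem:psd}(a) and \eqref{eq:interp} yield
\[
\|G\|_2^2=O\Bigl(m\sqrt{(1+d/s)(1+d/s^3)}\Bigr)=O(ms).
\]
Summing over $V$ gives $\mathcal E=O(s|X|)$.
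\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}\textup{(a)} and \textup{(b)}]
Part (a) follows from \eqref{eq:dD} and Proposition~\ref{prop:lower2}. If $1/\alpha\notin\ZZ$, then every point lies in at most $k<1/\alpha$ clusters, so Proposition~\ref{prop:saving} with $s=d^{1/3}$ gives the upper bound in (b). The lower bound is Proposition~\ref{prop:lower32} with $\beta=0$.
\end{proof}

\subsection{The exponent $3/2$}

Since $D(C)=O(d)$, the next result proves Theorem~\ref{thm:order}(c).

\begin{proposition}\label{prop:32}
If $\alpha>1/3$ and $\alpha\ne1/2$, then every code $C$ satisfies $|C|=O(d\sqrt{D(C)})$.
\end{proposition}

\begin{proof}
Here $k\le2$ and $k\alpha<1$. Replace $C$ by a nonempty subcode $X$ maximizing $|X|/\sqrt{D(X)}$. Put $D=D(C)$ and take the clusters of this new code. By \eqref{eq:dD}, we may assume that $D$ exceeds any given constant.

\medskip\noindent\emph{Step 1: Long clusters and cells.}
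In this proof a cluster is \emph{long} if it has at least $D/10$ points. Every cluster has at most $D+h$ points. Let $U$ be the union of the long clusters, and put $n=|U|$. By maximality, at most half of the points of $C$ have degree at most $D/4$. All other points lie in $U$, by parts (c) and (d) of Theorem~\ref{thm:structure}. So it suffices to prove $n=O(d\sqrt D)$.

For a cluster $V$ and $v\in V\cap U$, let $y^V_v$ be the centroid of the long cluster other than $V$ through $v$, or zero if there is none. By \eqref{eq:centers} and Lemma~\ref{lem:psd}(b), the centroids of any $D+h$ or fewer long clusters are $O(1)$-Bessel. Each occurs at most $2h$ times among the $y_v^V$. Hence there is a constant $b=b(\alpha)$ such that
\begin{equation}\label{eq:y}
(y_v^V)_{v\in V\cap U}\text{ is $b$-Bessel for every cluster }V.
\end{equation}

Fix a constant $s_1$ with $1/s_1+\sqrt{b/s_1}<(1-k\alpha)/2$. A \emph{cell} is a set $V\cap U$ of size at least $s_1$, where $V$ is a cluster that is not long. The cells are pairwise disjoint, because each point of $U$ lies in a long cluster and in at most two clusters altogether.

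All matrices below are indexed by $U$. Let $M$ be the Gram matrix, and put
\[
A=\sum_{V\text{ long}}\frac{\one_V\one_V^\T}{|V|},\qquad
B=\sum_{V\text{ long}}\one_V\one_V^\T,\qquad
\Pi=\sum_{S\text{ cell}}\frac{\one_S\one_S^\T}{|S|},\qquad
H=\sum_{S\text{ cell}}\one_S\one_S^\T.
\]
The matrices $A$ and $\Pi$ are symmetric and nonnegative, with row sums at most $2$ and $1$ respectively. Lemma~\ref{lem:psd}(a) gives $\|M\|_1\le2nD$. By Theorem~\ref{thm:structure},
\[
M_+=\alpha B+\alpha H+F,
\]
where each row of the symmetric matrix $F$ has $O(1)$ nonzero entries, all of size $O(1)$. Indeed, $F$ is supported on the diagonal, on pairs sharing two clusters, on non-adjacent pairs sharing a cluster, and on adjacent pairs sharing neither a long cluster nor a cell.

\medskip\noindent\emph{Step 2: Removing the long clusters.}
Let $r_v$ be $v$ minus the centroids of the long clusters through $v$. The Gram matrix of $(r_v)_{v\in U}$ is $R=(I-A)M(I-A)$. We claim that
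\begin{equation}\label{eq:E}
E:=(R-\alpha H)_+\qquad\text{satisfies}\qquad\|E\|_3^3=O(n).
\end{equation}

First consider $E_0=(I-A)M_+(I-A)-\alpha H$. For a long cluster $V$,
\[
(I-A)\one_V=-\sum_{V'\ne V\text{ long}}\frac{|V\cap V'|}{|V'|}\one_{V'}
\]
has entries $O(1/D)$. So does $A\one_S$ for a cell $S$. Thus $(I-A)B$, $AH$, and $AF$ have entries $O(1/D)$, and this property is preserved by transposition and by multiplication by $A$. Expanding $E_0$, we find that $E_0-F$ has entries $O(1/D)$. Since $\|E_0-F\|_1=O(nD)$, we get $\|E_0\|_3^3=O(n)$.

Next, $R-\alpha H=E_0-(I-A)M_-(I-A)$. Hence, entrywise,
\[
E\le|R|\qquad\text{and}\qquad E\le|E_0|+AM_-+M_-A.
\]
Separating the entries at which $E\le2|E_0|$ from the rest, and using symmetry, we obtain
\[
\|E\|_3^3\le8\|E_0\|_3^3+4\ang{M_-A,R\circ R}.
\]
On a long cluster $V$ we have $r_v=(v-c_V)-y_v^V$, so $(r_v)_{v\in V}$ is $O(1)$-Bessel by Lemma~\ref{lem:bessel} and \eqref{eq:y}. As $\|r_u\|\le3$, it follows that
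\[
\ang{M_-A,R\circ R}=\sum_{u\in U}\sum_{V\text{ long}}\frac{(M_-\one_V)_u}{|V|}\sum_{v\in V}\ang{r_u,r_v}^2=O\Bigl(\frac{\|M_-\|_1}{D}\Bigr)=O(n).
\]
This proves \eqref{eq:E}.

\medskip\noindent\emph{Step 3: Removing the cells.}
If $v$ lies in a cell, let $w_v$ be $r_v$ minus the mean of $r$ over that cell. Otherwise let $w_v=r_v$. The Gram matrix of $(w_v)_{v\in U}$ is $W=(I-\Pi)R(I-\Pi)$. We claim that
\begin{equation}\label{eq:W3}
\|W\|_3^3=O(n).
\end{equation}

On a cell $S=V\cap U$ we have $r_v=v-y_v^V$. So $(w_v)_{v\in S}$ arises from the family $((v-c_V)-y_v^V)_{v\in S}$ by subtracting the mean, and is $O(1)$-Bessel. By \eqref{eq:bessel}, $\ang{H,W\circ W}=O(n)$.

The matrix $Z=\alpha H+E-R$ is entrywise nonnegative. Since $\Pi H=H$, we have $W=(I-\Pi)(E-Z)(I-\Pi)$. Writing $\overline G=(I+\Pi)G(I+\Pi)$, we deduce the entrywise bound
\[
|W|\le\overline E+\overline Z=2\overline E+4\alpha H-\overline R.
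\]
Pair this with $W\circ W$. Both $\overline R$ and $W\circ W$ are positive semidefinite, so the last term can be dropped. Also $\|\overline E\|_3\le4\|E\|_3$. H\"older's inequality and \eqref{eq:E} now give
\[
\|W\|_3^3\le8\|E\|_3\|W\|_3^2+O(n)=O\bigl(n^{1/3}\|W\|_3^2+n\bigr),
\]
which implies \eqref{eq:W3}.

\medskip\noindent\emph{Step 4: Using the rank.}
If $v$ is in no cell, then $\ang{v,w_v}\ge1-k(\alpha+10/D)$ by \eqref{eq:centroid}. If $v$ is in a cell $S=V\cap U$, then $k=2$ and $w_v=v-y_v^V-c_S+|S|^{-1}\sum_{x\in S}y_x^V$. In that case \eqref{eq:centroid}, \eqref{eq:bessel}, and \eqref{eq:y} give
\[
\ang{v,w_v}\ge1-2\alpha-10/D-1/s_1-\sqrt{b/s_1}.
\]
In both cases $\|w_v\|=\Omega(1)$, so $\tr W=\Omega(n)$. Moreover $\rk W\le d$ and $\|W\|_1=O(\|M\|_1)=O(nD)$. By \eqref{eq:interp} and \eqref{eq:W3},
\[
\frac{(\tr W)^2}{d}\le\|W\|_2^2\le\bigl(\|W\|_1\|W\|_3^3\bigr)^{1/2}=O(n\sqrt D).
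\]
Hence $n=O(d\sqrt D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Consider a $([-1,-\beta]\cup\{\alpha\})$-code with $\beta>0$, of size $n$ and maximum degree $D=O(d)$. Summing its Gram matrix gives $0\le n(D-\beta(n-D))$, so $n=O(d/\beta)$. Combine this with Proposition~\ref{prop:lower32} and Theorem~\ref{thm:order}(c). For the lower bound in the last assertion, take $\beta=d^{-1/2}$.
\end{proof}

\subsection{The quadratic regime}

It remains to prove Theorems~\ref{thm:uniform} and~\ref{thm:detail}. By Theorem~\ref{thm:order}(b), we may assume that $\alpha=1/k$ with $k\ge2$. Throughout this subsection $C$ ranges over a sequence of codes with $d\to\infty$ and
\begin{equation}\label{eq:near}
|C|\ge(4\alpha-o(1))d^2.
\end{equation}

We first find the coordinate system. The trace computation below follows an idea from Balla's work on Tiet\"av\"ainen's conjecture.

\begin{lemma}\label{lem:frame}
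The apexes of the full clusters contain $(1-o(1))d$ opposite pairs.
\end{lemma}

\begin{proof}
Put $s=d^{0.9}$. Take any $m\le3d$ clusters of size at least $s$, and let $G$ be the Gram matrix of their normalized centroids. These centroids have squared length at least $\alpha-2h/s$. So by \eqref{eq:centers}, the off-diagonal entries of $G$ are at most some positive $\delta=O(1/s)$. The matrix
\[
Y=I+\frac{\delta J-G}{1-\delta}
\]
is entrywise nonnegative and has zero diagonal. Its largest eigenvalue is $O(d^{0.1})$, all others are at most $1$, and at least $m-d-1$ eigenvalues equal $1$. The polynomial $\varphi(x)=x^3-3x-2=(x+1)^2(x-2)$ is nonpositive for $x\le1$, so
\[
-2m\le\tr\varphi(Y)\le-4(m-d-1)+O(d^{0.3}).
\]
Therefore at most $(2+o(1))d$ clusters have size at least $s$.

By Proposition~\ref{prop:saving}, all but $o(d^2)$ points lie in $k$ of these clusters. If $f$ clusters are full, then \eqref{eq:near} and Proposition~\ref{prop:apex} give
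\[
(4-o(1))d^2\le1.6d\,(2+o(1))d+0.4df.
\]
Thus $f\ge(2-o(1))d$. The apexes form a non-acute set, so Lemma~\ref{lem:rankin} finishes the proof.
\end{proof}

Let $\pm\sqrt\alpha\,e_1,\dots,\pm\sqrt\alpha\,e_{d-r}$ be all the opposite pairs of apexes, and let $\mathcal F$ be the corresponding family of $2(d-r)$ clusters. The $e_i$ are orthonormal and $r=o(d)$. Let $\pi$ be the projection onto their orthogonal complement. By Proposition~\ref{prop:apex}(a), every $x\in C$ has $\ang{x,e_i}\in\{0,\pm\sqrt\alpha\}$. The \emph{support} of $x$ is the set of $i$ for which this number is nonzero; its size is the number of clusters of $\mathcal F$ containing $x$. A point with support of size $j$ has $\|\pi x\|^2=(k-j)\alpha$. Summing $\|x\|^2$ over the code, we get
\begin{equation}\label{eq:count}
|C|=\alpha\sum_{V\in\mathcal F}|V|+\sum_{x\in C}\|\pi x\|^2.
\end{equation}
Each $e_i$ contributes at most $4\alpha(d-1)$ to the first sum. The next lemma shows that the remaining dimensions contribute less.

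\begin{lemma}\label{lem:leftover}
$\sum_{x\in C}\|\pi x\|^2\le3.8\,\alpha rd+O(r^2)$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Let $X$ be the set of points with support of size $k-1$, and let $X'$ be the set of points with smaller support. It suffices to show that $|X'|=O(r^2)$ and $|X|\le3.8rd+O(r^2)$.

For $x\in X'$ and a cluster $V$, we have $\|\pi(x-c_V)\|\ge\sqrt{2\alpha}-\sqrt{\alpha+1/s_0}>0$. Lemma~\ref{lem:bessel} and \eqref{eq:bessel} give $|V\cap X'|=O(r)$, and so $D(X')=O(r)$. Lemma~\ref{lem:lp} with $w_x=\pi x$ now yields $|X'|=O(r^2)$.

We turn to $X$. For $V\in\mathcal F$, the family $(x-a_V)_{x\in V}$ is $2$-Bessel and $\pi a_V=0$, so $|V\cap X|=O(r)$. Hence the support of a point meets the supports of only $O(r)$ points of $X$.

Partition $X$ into classes $X_z=\{x\in X:\pi x=z\}$, where $\|z\|^2=\alpha$. If $x\in X_z$ and $x'\in X_{z'}$ have disjoint supports and $z\ne z'$, then $\ang{x,x'}=\ang{z,z'}<\alpha$, and therefore
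\begin{equation}\label{eq:classes}
\ang{z,z'}\le0.
\end{equation}
Within a class, the vectors $x-z$ form a non-acute set. Thus $|X_z|\le2d$, and by \eqref{eq:bessel} each index lies in the supports of at most $2k$ points of $X_z$.

Consider first the points in classes of size at most $2k^2$. Join two of them if they are in the same class or their supports meet. This graph has maximum degree $O(r)$. By \eqref{eq:classes} and Lemma~\ref{lem:rankin}, its independent sets have size at most $2r$. So it has $O(r^2)$ vertices.

A class of size greater than $2k^2$ contains a point whose support avoids that of any given point of $X$. By \eqref{eq:classes}, the vectors $z$ of these classes form a non-acute set in the range of $\pi$. There are therefore at most $2r$ such classes.

Finally, suppose that $|X_z|\ge1.6d$. We show that $z$ is an apex. By Lemma~\ref{lem:rankin}, the vectors $x-z$ with $x\in X_z$ contain at least $0.2d$ opposite pairs. One point from each of $s_0$ of these pairs gives a clique, and every point of $X_z$ is adjacent to all but at most one of its members. By parts (a) and (d) of Theorem~\ref{thm:structure}, $X_z$ lies in a cluster $V$, which is full. As $z$ is the midpoint of two points of $V$, we have $\ang{z,a_V}=\alpha$, and so $z=a_V$.

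All opposite pairs of apexes lie in the kernel of $\pi$, so no two of these vectors $z$ are opposite. By Lemma~\ref{lem:rankin}, at most $1.5r$ classes have size at least $1.6d$. Altogether,
\[
|X|\le O(r^2)+2r\cdot1.6d+1.5r\cdot0.4d=3.8rd+O(r^2).\qedhere
\]
\end{proof}

For a vector $x$ with $\pi x=0$ and an index $i$ in its support, let $\sigma_ix$ be obtained by negating every coordinate except the $i$th. This is the reflection of $x$ in the apex $\ang{x,e_i}e_i$.

\begin{lemma}\label{lem:235}
We have $k\in\{2,3,5\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:near}, \eqref{eq:count}, and Lemma~\ref{lem:leftover}, only $o(d^2)$ points have $\pi x\ne0$, and $\sum_{V\in\mathcal F}|V|\ge(4-o(1))d^2$. By Lemma~\ref{lem:rankin}, the vectors $x-a_V$ with $x\in V$ contain at least $2|V|-3d$ opposite pairs. Hence at most $6d-3|V|$ points $x\in V$ have $2a_V-x\notin C$. The sum of these bounds over $V\in\mathcal F$ is $o(d^2)$.

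Thus all but $o(d^2)$ points $x$ satisfy $\pi x=0$ and $\sigma_ix\in C$ for every $i$ in their support. The maps $\sigma_i$ are involutions that preserve supports. It follows that some $x\in C$ with $\pi x=0$ remains in $C$ under every composition of at most three of them.

For distinct $i,j$ in its support, $\sigma_i\sigma_j$ changes exactly two signs. So $(k-4)/k$ is an inner product in $C$, which forces $k\le5$. If $k=4$, then a composition of three distinct maps $\sigma_i$ changes exactly one sign. This gives the forbidden inner product $1/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:uniform} and~\ref{thm:detail}]
For any sequence of codes satisfying \eqref{eq:near}, identity \eqref{eq:count} and Lemma~\ref{lem:leftover} give
\[
|C|\le4\alpha(d-r)(d-1)+3.8\,\alpha rd+O(r^2)=4\alpha d(d-1)-(0.2-o(1))\alpha rd.
\]
Hence $N_L(d)\le4\alpha d(d-1)$ for all large $d$. If $k\notin\{2,3,5\}$, then no such sequence exists by Lemma~\ref{lem:235}, so $\limsup N_L(d)/d^2<4\alpha$.

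Suppose that $|C|=4\alpha d(d-1)$ with $d$ large. Then $k\in\{2,3,5\}$, $r=0$, and each $V\in\mathcal F$ has $2(d-1)$ points. By Lemma~\ref{lem:rankin}, the vectors $x-a_V$ with $x\in V$ form $d-1$ mutually orthogonal opposite pairs spanning $a_V^\perp$. In particular, $C$ is closed under the maps $\sigma_i$, and hence under changing any two signs within a support.

If $k=2$, then $C$ consists of all $2d(d-1)$ vectors $(\pm e_i\pm e_j)/\sqrt2$. Otherwise fix $i$, and let $V$ be the cluster with apex $\sqrt\alpha\,e_i$. Every support containing $i$ is the support of a point of $V$.

If $k=3$, each vector $x-a_V$ has two nonzero coordinates. Orthogonality forces these pairs of coordinates to be equal or disjoint, and spanning forces all four sign patterns to occur on each pair. Thus distinct supports through $i$ meet only in $i$, and each carries all eight sign patterns.

If $k=5$, each support $S\ni i$ carries all sixteen sign patterns of some parity. Eight of these points lie in $V$, and their vectors $x-a_V$ span $\RR^{S\setminus\{i\}}$. Every other point of $V$ therefore vanishes on $S\setminus\{i\}$. Thus distinct supports through $i$ meet only in $i$, and each carries exactly sixteen points.

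In both cases the value of $|C|$ shows that the supports cover all pairs, so $C$ is a Steiner code. Conversely, Steiner codes attain the bound by Proposition~\ref{prop:lower2}. A system $S(2,3,d)$ exists exactly when $d\equiv1,3\pmod6$, and a system $S(2,5,d)$ exists exactly when $d\equiv1,5\pmod{20}$; see~\cite{Han75}. Since $N_L(d)$ is nondecreasing in $d$, we also obtain $N_L(d)=4\alpha d^2-O(d)$ for $\alpha\in\{1/2,1/3,1/5\}$.
\end{proof}

\end{document}
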